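\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Products of faithful characters of finite $p$-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Products of characters, finite $p$-groups}
\subjclass[2020]{20C15}

\begin{abstract}
Let $\chi$ and $\psi$ be faithful irreducible characters of a finite
$p$-group. Adan-Bante proved that $\chi\psi$ has either exactly one or
more than $p/2$ distinct irreducible constituents. We give a short proof
of this theorem by estimating the norm of $\chi\psi$ on one term of the
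upper central series.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\chi$ and $\psi$ be faithful irreducible complex
characters of a finite $p$-group $G$. Write $\eta(\chi,\psi)$ for the number
of distinct irreducible characters that occur in $\chi\psi$. Our notation is
otherwise that of \cite{isaacs}.

How small can $\eta(\chi,\psi)$ be if it is not $1$? Adan-Bante
\cite[Theorem A]{AB} discovered that the answer grows with $p$. The purpose
of this note is to give a short, self-contained proof of that result.

\begin{theoremA}[Adan-Bante]
If $\chi$ and $\psi$ are faithful irreducible characters of a finite
$p$-group, then $\eta(\chi,\psi)=1$ or $2\eta(\chi,\psi)>p$.
\end{theoremA}

The proof in \cite{AB} first shows that $2\eta(\chi,\psi)\leq p$ forces
$\chi$ and $\psi$ to vanish off the center. It takes a minimal
counterexample, descends by the Clifford correspondence to a subgroup of
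index $p$, and ends with a long commutator calculation. A second induction
then counts the characters above a character of the center. The vanishing
statement for $\eta(\chi,\psi)=1$ is due to Adan-Bante, Loukaki and Moret\'o
\cite[Theorem B]{ALM}, who use a similar descent followed by a Gauss sum.
A preliminary version of \cite{LM} remarks that the proof in \cite{AB} could
be simplified by following this earlier work more closely; we know of no
written proof of that kind.

Our proof needs no induction and treats all primes alike. We take the first
term $N$ of the upper central series on which $\chi$, $\psi$ or a constituent
of $\chi\psi$ has a nonzero value off the center. On $N$ the absolute values
of all these characters can be read off from Schur's lemma. This gives an
upper bound for the norm of $\chi\psi$ on $N$, the Cauchy--Schwarz inequality
gives a lower bound, and the two together say that $2\eta(\chi,\psi)>p$.
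Both vanishing statements above are recovered along the way.

We follow \cite{AB} in deducing the theorem from a vanishing statement. The
idea of playing the absolute values of the factors against those of a
constituent appears, for products with a single constituent, in the last step
of the proof of \cite[Theorem B]{ALM} and in \cite[Lemma 3.1]{ALM}. The two
lemmas of Section 2 are standard. What we believe to be new is the choice of
$N$ and the norm estimate on it.

The bound in Theorem A is attained for every odd $p$; in Section 6 we recall
an example from \cite{AB}. It was conjectured in \cite{AB} that
$\eta(\chi,\psi)$ never lies strictly between $(p+1)/2$ and $p$, but Loukaki
and Moret\'o \cite{LM} showed that the value $p-1$ occurs for all $p\geq5$.
With more than two factors, our argument does give a gap that extends to $p$.

\begin{theoremB}
A product of three or more faithful irreducible characters of a finite
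$p$-group has either exactly one or at least $p$ distinct irreducible
constituents.
\end{theoremB}

\section{Preliminaries}

\noindent{\bf Notation.} For a character $\phi$ of $G$ we put
$\hat\phi=\phi/\phi(1)$. If $\phi$ is irreducible, then $\hat\phi$ restricts
to a linear character of ${\bf Z}(G)$, and $\phi(xz)=\phi(x)\hat\phi(z)$ for
$x\in G$ and $z\in{\bf Z}(G)$. The terms of the upper central series are
denoted by ${\bf Z}_k(G)$, with ${\bf Z}_1(G)={\bf Z}(G)$.

\begin{lemma}\label{schur}
Let $G$ be a finite group, $\phi\in\Irr(G)$, and let $K$ be the conjugacy
class of $x\in G$. Then
\[
|\hat\phi(x)|^2=\frac1{|K|}\sum_{y\in K}\hat\phi(x^{-1}y).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak X$ be a representation affording $\phi$. The matrix
$|K|^{-1}\sum_{y\in K}\mathfrak X(y)$ commutes with $\mathfrak X(G)$ and has
trace $\phi(x)$, so it equals $\hat\phi(x)I$ by Schur's lemma. Multiply by
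$\mathfrak X(x^{-1})$, take traces, and divide by $\phi(1)$.
\end{proof}

\begin{lemma}\label{power}
Let $N$ be a normal subgroup of a finite $p$-group $G$, and let
$\theta\in\Irr(G)$. Then $\sum_{x\in N}|\hat\theta(x)|^2=p^a$ for some
integer $a$.
\end{lemma}

\begin{proof}
By Clifford's theorem \cite[Theorem 6.2]{isaacs},
$\theta_N=e(\varphi_1+\dots+\varphi_s)$, where the $\varphi_j\in\Irr(N)$ are
distinct and have the same degree. The sum is therefore
$|N|e^2s/\theta(1)^2$. Both $e$ and $s$ divide $\theta(1)$, which is a power
of $p$.
\end{proof}

\section{Main Lemma}

In this section and the next, $G$ is a finite $p$-group with center $Z$, the
characters $\chi,\psi\in\Irr(G)$ are faithful, and $\theta_1,\dots,\theta_n$
are the distinct irreducible constituents of $\chi\psi$. Dividing the
decomposition of $\chi\psi$ by its degree gives
\begin{equation}\label{convex}
\hat\chi\hat\psi=\sum_{i=1}^n w_i\hat\theta_i,
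\qquad\text{where } w_i>0 \text{ and } \sum_{i=1}^n w_i=1.
\end{equation}
The restriction $(\chi\psi)_Z$ is a multiple of a linear character, so
\begin{equation}\label{center}
\hat\theta_1,\dots,\hat\theta_n \text{ all agree on } Z.
\end{equation}

\begin{lemma}[Main Lemma]\label{main}
If one of the characters $\chi,\psi,\theta_1,\dots,\theta_n$ is nonzero at
some element of $G\setminus Z$, then $2n>p$.
\end{lemma}

\begin{proof}
Let $N={\bf Z}_k(G)$ be the first term of the upper central series that
contains such an element. Then $k\geq2$, and all $n+2$ characters vanish on
${\bf Z}_{k-1}(G)\setminus Z$. If $x\in N$ has conjugacy class $K$, then
$x^{-1}K\subseteq{\bf Z}_{k-1}(G)$. So only central elements contribute to
the sum in Lemma \ref{schur}, and
\begin{equation}\label{value}
|\hat\phi(x)|^2=\frac1{|K|}\sum_{z\in Z,\ xz\in K}\hat\phi(z)
\qquad\text{for }\phi\in\{\chi,\psi,\theta_1,\dots,\theta_n\}.
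\end{equation}
By \eqref{center} and \eqref{value}, the function
$t(x)=|\hat\theta_i(x)|^2$ on $N$ does not depend on $i$.

\begin{claim}\label{equal}
Let $x\in N\setminus Z$. If $\chi(x)\neq0$ or $\psi(x)\neq0$, then
\[
0<|\hat\chi(x)|^2=|\hat\psi(x)|^2=t(x)\leq 1/p.
\]
\end{claim}

Indeed, suppose that $\chi(x)\neq 0$. If $z\in Z$ and $xz\in K$, then
$\chi(x)=\chi(xz)=\chi(x)\hat\chi(z)$, so $z\in\Ker(\chi)=1$. The same applies
if $\psi(x)\neq0$. Thus \eqref{value} reads $|\hat\phi(x)|^2=1/|K|$ for all
$n+2$ characters. Since $x$ is not central, $|K|\geq p$, and the claim
follows.

Now put
\[
T=\sum_{x\in N}t(x)
\qquad\text{and}\qquad
S=\sum_{x\in N}|\hat\chi(x)\hat\psi(x)|^2 .
\]
We have $t=1$ on $Z$. By the choice of $N$ and the claim, $t$ is positive
somewhere on $N\setminus Z$. Hence $T>|Z|$, and Lemma \ref{power} improves
this to
\begin{equation}\label{large}
T\geq p|Z|.
\end{equation}
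The claim also gives $|\hat\chi(x)\hat\psi(x)|^2\leq t(x)/p$ for every
$x\in N\setminus Z$. Therefore
\begin{equation}\label{upper}
S\leq|Z|+\frac{T-|Z|}{p}<\frac{2T}{p}.
\end{equation}
On the other hand, inner products of characters of $N$ are nonnegative.
So we may expand $S$ using \eqref{convex}, discard the terms with $i\neq j$,
and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{lower}
S=\sum_{i,j}w_iw_j\sum_{x\in N}\hat\theta_i(x)\overline{\hat\theta_j(x)}
\;\geq\; T\sum_{i}w_i^2\;\geq\;\frac Tn .
\end{equation}
Comparing \eqref{upper} with \eqref{lower} gives $2n>p$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Suppose that $2n\leq p$. By Lemma \ref{main} the functions $\hat\theta_i$
vanish off $Z$, and by \eqref{center} they agree on $Z$. So they are all
equal. Distinct irreducible characters are linearly independent, and hence
$\eta(\chi,\psi)=n=1$.
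\end{proof}

\section{Proof of Theorem B}

\begin{proof}[Proof of Theorem B]
Let $\chi_1,\dots,\chi_r$, with $r\geq3$, be faithful irreducible characters
of a finite $p$-group $G$ with center $Z$. Let $\theta_1,\dots,\theta_n$ be
the distinct irreducible constituents of $\Pi=\chi_1\cdots\chi_r$. Then
\eqref{convex} holds with $\hat\Pi$ on the left, and so does \eqref{center}.
If all the $\chi_j$ and $\theta_i$ vanish off $Z$, then $n=1$ as in
Section 4.

Otherwise, define $N$, $t$ and $T$ as in Section 3, with
$\chi_1,\dots,\chi_r$ in place of $\chi,\psi$. The proof of Claim \ref{equal}
shows that if $x\in N\setminus Z$ and some $\chi_j(x)\neq0$, then
\[
0<|\hat\chi_1(x)|^2=\dots=|\hat\chi_r(x)|^2=t(x)\leq1/p .
\]
Hence \eqref{large} holds as before, and $|\hat\Pi(x)|^2\leq t(x)/p^2$ on
$N\setminus Z$. The estimate \eqref{lower} is unchanged, so
\[
\frac Tn\leq\sum_{x\in N}|\hat\Pi(x)|^2\leq|Z|+\frac{T-|Z|}{p^2}
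<\frac Tp+\frac T{p^2}<\frac T{p-1}.
\]
Thus $n\geq p$ in this case.
\end{proof}

\section{Examples}

Let $p$ be odd. The following examples show that neither bound can be raised.
The first is the smallest member of a family given in \cite[Section 6]{AB}.

\begin{example}
Let $G=C_p\wr C_p$ with base group $A$. Let $\lambda_i$, for $i$ modulo $p$,
be the character of $A$ obtained by applying a fixed faithful linear
character of $C_p$ to the $i$th coordinate. Then $\chi=\lambda_0^G$ is
faithful and irreducible, and
\[
\chi^2=(\lambda_0\chi_A)^G=\sum_{i=0}^{p-1}(\lambda_0\lambda_i)^G .
\]
No $\lambda_0\lambda_i$ is $G$-invariant, so every summand is irreducible.
The characters $\lambda_0\lambda_i$ and $\lambda_0\lambda_j$ are
$G$-conjugate exactly when $j\equiv\pm i\pmod p$. Hence
$\eta(\chi,\chi)=(p+1)/2$.
\end{example}

\begin{example}
Let $G$ have order $p^4$ and class $3$, so that its center $Z$ has order $p$.
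An irreducible character lying over a nonprincipal $\nu\in\Irr(Z)$ is
faithful, hence nonlinear, and so has degree $p$. There are therefore
$|G:Z|/p^2=p$ such characters for each $\nu$. None of them vanishes
identically off $Z$, since its norm would then be $1/p$. Given $r\geq3$,
choose nonprincipal $\nu_1,\dots,\nu_r\in\Irr(Z)$ with nonprincipal product,
and choose $\chi_j\in\Irr(G)$ over $\nu_j$. The constituents of
$\chi_1\cdots\chi_r$ lie over $\nu_1\cdots\nu_r$, so there are at most $p$ of
them. By the second case in the proof of Theorem B, there are exactly $p$.
\end{example}

\end{document}
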